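\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)},topsep=0pt}

\newcommand\RR{\mathbb{R}}
\newcommand\CH{\mathcal{H}}
\newcommand\CL{\mathcal{L}}
\newcommand\sse{\subseteq}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\spn[1]{\langle #1\rangle}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

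\title{On the strong Centre Conjecture in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong form of Tits' Centre Conjecture predicts that a closed convex subset of a spherical building is either completely reducible or has a point fixed by its stabilizer. We prove an asymptotic version for all thick spherical buildings: in rank $n$, a closed convex set without opposite points has such a centre as soon as it contains a ball of radius $\arcsin(6n^{-1/4})$. For buildings of simple algebraic groups of any rank, we obtain the same conclusion when the set contains a long root point or, for the special linear group, a subspace of dimension or codimension at most two. The last case rests on Lov\'asz's matroid matching theorem. The conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

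Let $\Delta$ be a thick spherical building with its angular metric. A subset $\Sigma$ of $\Delta$ is \emph{convex} if it contains the geodesic between any two of its points which are not opposite. Following Serre \cite{serre}, a convex subset is \emph{completely reducible} if each of its points has an opposite inside it. For instance, a subgroup $H$ of a semisimple group $G$ is $G$-completely reducible when its fixed point set in the building of $G$ has this property.

Fixed point sets of this kind are subcomplexes, but the convex sets of geometric invariant theory usually are not. The relative theory of \cite{BMRT} gives a good example. For a reductive subgroup $K$ of $G$, the cocharacters $\lambda$ of $K$ with $H \le P_\lambda$ span a convex subset of the building of $K$, which may cut across chambers. Attenborough, Bate, Gruchot, Litterick and R\"ohrle \cite[Thm.~1.2]{ABGLR} extended Serre's test by maximal parabolic subgroups to this setting. The other basic question about convex sets which are not subcomplexes is what happens when complete reducibility fails.

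A \emph{centre} of $\Sigma$ is a point of $\Sigma$ fixed by every automorphism of $\Delta$ which stabilizes $\Sigma$. The following is the strong form of Tits' Centre Conjecture; see \cite[Conj.~2.10]{BMR:strong}, and \cite[\S 7]{BMR:edifices} for a variant.

\begin{conj}
\label{conj:strong}
A closed convex subset of $\Delta$ is completely reducible or has a centre.
\end{conj}

For subcomplexes this is a theorem of M\"uhlherr and Tits \cite{MT}, Leeb and Ramos-Cuevas \cite{LRC} and Ramos-Cuevas \cite{RC}. Balser and Lytchak \cite{BL} proved it for convex sets of dimension at most two. Kempf \cite{kempf} and Rousseau \cite{rousseau} found centres for the convex sets attached to unstable points, and Bate, Martin and R\"ohrle \cite{BMR:strong} extended Kempf's method to further cases. Each of these results needs a simplicial structure, a small dimension, or a description of $\Sigma$ by linear inequalities.

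Our main result, Theorem~\ref{thm:main} below, needs none of these. It concerns convex sets containing no pair of opposite points, which is the form in which the conjecture arose in invariant theory, cf.\ \cite[Ch.~2, \S 3]{mumford}. For $0<r\le \pi/2$, write
\[
\Sigma_r := \{x \in \Sigma \mid \text{every point of $\Delta$ at distance at most $r$ from $x$ lies in $\Sigma$}\}.
\]

\begin{thm}
\label{thm:main}
Let $\Delta$ be a thick spherical building of rank $n$, and let $\Sigma$ be a closed convex subset without opposite points. Suppose that
\[
\sin r \ge 6\,n^{-1/4}
\]
and that $\Sigma_r$ is non-empty. Then $\Sigma_r$ lies in a ball of radius $\arccos(\frac18 \sin r) < \pi/2$, and $\Sigma$ has a centre.
\end{thm}

\begin{rems} \leavevmode
\begin{enumerate}
\item For any fixed $r>0$, the conjecture therefore holds for closed convex sets without opposite points which contain a ball of radius $r$, in all buildings of sufficiently large rank. The building may be reducible, and there is no condition on its thickness, on a ground field or on the stabilizer of $\Sigma$.
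\item Kleiner and Leeb \cite[Question~1.5]{KL06} asked whether a convex set which is not a subbuilding has circumradius at most $\pi/2$; see \cite{RC:fixed} for certain subcomplexes. Theorem~\ref{thm:main} gives such a bound once a layer of width $O(n^{-1/4})$ is removed from $\Sigma$. It makes no assertion about the circumradius of $\Sigma$ itself.
\item We fall short of Conjecture~\ref{conj:strong}. Theorem~\ref{thm:main} has content only for $n \ge 6^4$, and it says nothing about convex sets which contain no ball of the stated radius. We do not know whether the exponent $1/4$ is optimal.
\end{enumerate}
\end{rems}

The proof has two ingredients. If $\Sigma_r$ does not lie in a small ball, then an iterated sum of $O(r^{-2})$ of its points is already short. On the other hand, when the rank is large, any such small set of points lies close to the building of a proper Levi subgroup, or rather to its analogue in a general building. Inside that building we can compare the short sum with a supporting half-space of $\Sigma$, and this forces two opposite points into $\Sigma$.

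Our other results hold in every rank, and apply also to convex sets with empty interior. They require only that $\Sigma$ contains a single point of a suitable type. Let $V$ be a finite-dimensional vector space over a field $k$, so that the vertices of the building of $\SL(V)$ are the proper non-zero subspaces of $V$.

\begin{thm}
\label{thm:lines}
Let $\Sigma$ be a closed convex subset of the building of $\SL(V)$ which contains a subspace of dimension or codimension at most $2$.
\begin{enumerate}
\item If $\Sigma$ has no opposite points, then $\Sigma$ has a centre. \label{lines-i}
\item If $\dim V$ is odd, then either $\Sigma$ is completely reducible, or the type-preserving automorphisms which stabilize $\Sigma$ have a common fixed point in $\Sigma$. \label{lines-ii}
\end{enumerate}
\end{thm}

For subcomplexes one may form sums and intersections of subspaces without leaving $\Sigma$. For a general convex set this is not possible, although direct sums are still available. The substitute we use is Lov\'asz's formula \cite{lovasz} for the largest number of independent members in a family of $2$-dimensional subspaces.

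For $\SL(V)$ we can also allow opposite points in Theorem~\ref{thm:main}.

\begin{cor}
\label{cor:typeA}
Let $\Sigma$ be a closed convex subset of the building of $\SL(V)$, where $\dim V = n+1$. Suppose that $\Sigma$ contains a ball of radius $r \le \pi/2$ with $\sin r \ge 6\,n^{-1/4}$. Then either $\Sigma$ is completely reducible, or the type-preserving automorphisms which stabilize $\Sigma$ have a common fixed point in $\Sigma$.
\end{cor}

Finally, let $G$ be a split simple group over $k$. A \emph{long root point} of its building is the point given by the coroot of a long root, all roots being long in the simply-laced case.

\begin{thm}
\label{thm:roots}
Let $\Sigma$ be a closed convex subset of the building of $G$ without opposite points. Then $\Sigma$ has a centre in each of the following cases:
\begin{enumerate}
\item $\Sigma$ contains a long root point; \label{roots-i}
\item $G$ is $\SP(V)$ or $\SO(V)$ with $\dim V \ge 9$, and $\Sigma$ contains a totally singular subspace of dimension at most $2$. \label{roots-ii}
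\end{enumerate}
\end{thm}

Here every totally isotropic subspace counts as totally singular when $G = \SP(V)$.

Section~\ref{sec:prelim} collects the metric facts we need, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:SL} treats $\SL(V)$. In Section~\ref{sec:roots} we deduce Theorem~\ref{thm:roots} from Jacobson's form of Engel's theorem.

\section{Preliminaries}
\label{sec:prelim}

We refer to \cite{BH}, \cite[\S 3]{KL97} and \cite{tits} for background. A spherical building $\Delta$ is a complete CAT(1) space, and its automorphisms act by isometries. Let $X$ be the Euclidean cone over $\Delta$, with apex $0$, metric $d$ and norm $|x| := d(0,x)$. It is a complete CAT(0) space, and we identify $\Delta$ with its unit sphere. If $\Delta$ has rank $n$, then the apartments of $X$ are Euclidean vector spaces of dimension $n$. Any two points $x,y \in X$ lie in a common apartment. The sum $x+y$ and the inner product $\ip{x}{y}$ are computed there, and do not depend on the choice. Note that this addition is not associative.

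When $\Delta$ is the building of a split semisimple group $G$, the space $X$ is the vector building of $G$. Its apartments are the real cocharacter spaces of the maximal split tori \cite[\S 2]{BMR:strong}, and we write $P_x$ for the parabolic subgroup attached to $x \in X$.

Throughout, $\Sigma$ is a non-empty closed convex subset of $\Delta$, and
\[
C := \{sx \mid s \ge 0,\ x \in \Sigma\}
\]
is the cone over it. Thus $C$ is closed and convex in $X$, and is closed under addition.

The first three lemmas are standard. The concavity in part \ref{basic-i} of the next one is that of Busemann functions up to sign, as used in \cite{KLM}.

\begin{lem}
\label{lem:basic}
Let $x,y,z \in X$.
\begin{enumerate}
\item $\ip{x+y}{z} \ge \ip{x}{z} + \ip{y}{z}$. \label{basic-i}
\item $|\ip{x}{z} - \ip{y}{z}| \le d(x,y)\,|z|$. \label{basic-ii}
\item Let $D$ be a closed convex cone in $X$ and let $p$ be the point of $D$ nearest to $y$. Then $\ip{p}{x} \ge \ip{y}{x}$ for all $x \in D$. \label{basic-iii}
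\end{enumerate}
\end{lem}

\begin{proof}
\ref{basic-i} Let $m = \frac12(x+y)$. The CAT(0) inequality reads
\[
d(z,m)^2 \le \tfrac12 d(z,x)^2 + \tfrac12 d(z,y)^2 - \tfrac14 d(x,y)^2,
\]
and equality holds for $z=0$. Subtract that equality from the inequality.

\ref{basic-ii} We have $\ip{x}{z} = |z|\lim_{s \to \infty}(s|z| - d(x,sz))$, so this follows from the triangle inequality.

\ref{basic-iii} By \cite[II.2.4]{BH}, we have $d(y,sx)^2 \ge d(y,p)^2 + d(p,sx)^2$ for all $s>0$. Expand both sides, divide by $s$ and let $s \to \infty$.
\end{proof}

\begin{lem}
\label{lem:centre}
Let $S$ be a non-empty subset of $\Sigma$. Suppose there exist $y \in X$ and $c>0$ with $\ip{y}{x} \ge c$ for all $x \in S$. Then the isometries of $\Sigma$ which stabilize $S$ have a common fixed point in $\Sigma$.
\end{lem}

\begin{proof}
Let $p$ be the point of $C$ nearest to $y$. Then $\ip{p}{x} \ge c$ for all $x \in S$, by Lemma~\ref{lem:basic}\ref{basic-iii}. So $S$ has circumradius less than $\pi/2$ in the complete CAT(1) space $\Sigma$, and it has a unique circumcentre there by \cite[II.2.7]{BH}.
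\end{proof}

The same proof applies if $y$ lies in a larger vector building containing $X$ as a closed convex subcone. This lets us look for $y$ over an extension field, or in the building of a larger group.

\begin{lem}
\label{lem:index2}
Suppose that $\Sigma$ has no opposite points, and let $\Gamma$ be a group of isometries of $\Sigma$. If a subgroup of index at most $2$ fixes a point of $\Sigma$, then so does $\Gamma$.
\end{lem}

\begin{proof}
The $\Gamma$-orbit of that point has at most two elements. Take their midpoint.
\end{proof}

Let $e,e' \in X$ be non-zero with $e+e'=0$. Their \emph{parallel set} $P$ is the union of the apartments of $X$ which contain both. It is the cone over a subbuilding, see \cite[\S 3.6]{KL97}. In particular, $P$ is closed and convex, and any two of its points lie in an apartment which contains $e$ and $e'$. If $e$ and $e'$ are given by cocharacters $\pm\lambda$ of $G$, then $P$ is the vector building of the Levi subgroup $L_\lambda$.

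The following separation property is the reason for working in a parallel set. Note that the vector $\ell$ is a point of the building, and that the inequality holds simultaneously in all apartments of $P$.

\begin{lem}
\label{lem:separation}
Let $P$ be the parallel set of $e$ and $e'$. If $e \notin C$, then there is a non-zero $\ell \in P$ such that $\ip{z}{\ell} \ge 0$ for all $z \in C \cap P$.
\end{lem}

\begin{proof}
Let $p$ be the point of $C \cap P$ nearest to $e$, and set $\ell := p+e'$. In every apartment containing $p$, $e$ and $e'$ we have $\ell = p-e$, so $\ell$ is a non-zero point of $P$. Given $z \in C \cap P$, choose such an apartment which also contains $z$. Then $\ip{z}{\ell} = \ip{z}{p} - \ip{z}{e} \ge 0$, by Lemma~\ref{lem:basic}\ref{basic-iii}.
\end{proof}

We also need explicit descriptions of $X$ in the classical types. By \cite[Chs.~6, 7]{tits}, a thick irreducible spherical building of rank $n \ge 9$ belongs to a projective space or to a polar space.

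In the first case there is a vector space $V$ of dimension $n+1$ over a division ring. Each basis of $V$ gives an apartment, which we identify with the vectors in $\RR^{n+1}$ of coordinate sum zero. For $a \in \RR$, let $x^{>a}$ be the span of the basis vectors at which $x$ has coordinate greater than $a$, and define $x^{\ge a}$ likewise. These subspaces depend only on $x$. The point $x$ lies in the apartment of a basis if and only if each $x^{>a}$ is spanned by a subset of that basis. For a subspace $U$, we write $[U]$ for the point of $X$ with coordinate $1 - \dim U/\dim V$ on $U$ and $-\dim U/\dim V$ on a complement. The same description is valid for $\SL(V)$ in every rank.

In the second case, which includes type $D_n$, apartments correspond to frames of the polar space. A frame consists of $n$ pairs of non-collinear points, any two points from different pairs being collinear. We identify its apartment with $\RR^n$ in such a way that the pairs become the standard basis vectors and their negatives. For $a \ge 0$, let $x^{>a}$ be the singular subspace spanned by the points $q$ of the frame with $\ip{x}{q}>a$. Again these subspaces depend only on $x$, and $x$ lies in the apartment of a frame if and only if each of them is spanned by a subset of that frame. We measure singular subspaces by their linear dimension, so the maximal ones have dimension $n$. We write $S^\perp$ for the set of points collinear with every point of $S$, where each point counts as collinear with itself.

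\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We first show that a small set of points is always close to a parallel set.

\begin{lem}
\label{lem:parallel}
Let $\Delta$ be a thick spherical building of rank $n$. Let $x_1,\ldots,x_t \in X$ and $\eta>0$ satisfy
\[
8\sum_{i=1}^t |x_i|^2 < n\eta^2 .
\]
Then there are non-zero $e,e' \in X$ with $e+e'=0$ such that each $x_i$ is at distance at most $\eta$ from their parallel set. If $\Delta$ has type $A_n$ with $n \ge 9$, then we may take $e=[U]$ with $\dim U = 1$.
\end{lem}

\begin{proof}
The cone $X$ is the orthogonal product of the cones over the irreducible factors of $\Delta$. Both $n$ and $\sum_i |x_i|^2$ are sums over these factors. So the hypothesis holds in some factor, for the components of the $x_i$ in that factor. A parallel set in one factor, multiplied by all the other factors, is a parallel set in $X$. Hence we may assume that $\Delta$ is irreducible.

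If $n \le 8$, then $|x_i|<\eta$ for all $i$, and any choice of $e$ and $e'$ will do. So let $n \ge 9$, and set $\eps := \eta/2$. Write each $x_i$ in coordinates in some apartment. Since $\sum_i |x_i|^2 < n\eps^2/2$, we have:
\begin{equation}
\label{eq:count}
\text{in total, fewer than $n/2$ of these coordinates have absolute value greater than $\eps$.}
\end{equation}

Suppose first that $\Delta$ belongs to a projective space. Set
\[
E := \sum_{i} x_i^{>\eps}, \qquad H := \bigcap_i x_i^{\ge -\eps}.
\]
By \eqref{eq:count}, we have $\dim E + \codim H < \dim V$. So there is a vector $u \in H \setminus E$. Choose a hyperplane $W \supseteq E$ with $V = \spn{u} \oplus W$, and set $e := [\spn{u}]$ and $e' := [W]$. Then $e+e'=0$.

Let $x$ be one of the $x_i$, and put $z := x + 2\eps e$. As $|e|<1$, we have $d(x,z) \le \eta$. Choose a basis which contains $u$ and whose apartment contains $x$. Up to a common constant, the coordinates of $z$ are those of $x$, with the coordinate at $u$ raised by $2\eps$. The coordinate of $x$ at $u$ is at least $-\eps$, because $u \in H$, so the raised coordinate is at least $\eps$. Consequently, a subspace $z^{>a}$ which does not contain $u$ is spanned by basis vectors at which $x$ has coordinate greater than $\eps$. Such a subspace lies in $E$. Thus each $Z = z^{>a}$ either lies in $W$ or equals $\spn{u} \oplus (Z \cap W)$. Take a basis of $W$ adapted to the flag formed by the subspaces $Z \cap W$, and adjoin $u$. The resulting apartment contains $z$, $e$ and $e'$, as required.

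Now suppose that $\Delta$ belongs to a polar space. By \eqref{eq:count}, there is a set $S$ of $m<n/2$ points such that each $x_i^{>\eps}$ is spanned by a subset of $S$. Let $M$ and $M'$ be disjoint maximal singular subspaces. The points of $M$ collinear with a given point form a subspace of codimension at most $1$, and similarly for $M'$. So $M \cap S^\perp$ and $M' \cap S^\perp$ both have dimension at least $n-m > n/2$. They are disjoint, so they cannot lie in a common singular subspace. Hence there are non-collinear points $u \in M \cap S^\perp$ and $u' \in M' \cap S^\perp$. Let $e$ and $e'$ be the corresponding unit vectors of $X$, so that $e+e'=0$.

Again let $x$ be one of the $x_i$ and put $z := x+2\eps e$, so that $d(x,z) = \eta$. Choose a frame which contains $u$ and whose apartment contains $x$. The partner of $u$ in this frame is not collinear with $u$, so it does not lie in $x^{>\eps}$. This means that $\ip{x}{e} \ge -\eps$, and so $\ip{z}{e} \ge \eps$. Let $a \ge 0$. If $z^{>a}$ does not contain $u$, then $a \ge \eps$, and therefore
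\[
z^{>a} \sse x^{>\eps} \sse \{u,u'\}^\perp .
\]
If $Z = z^{>a}$ does contain $u$, then $Z$ is spanned by $u$ and $Z \cap \{u,u'\}^\perp$. Now $\{u,u'\}^\perp$ is a polar space of rank $n-1$, and the intersections of the $z^{>a}$ with it form a flag. Take a frame of $\{u,u'\}^\perp$ adapted to this flag, and adjoin $u$ and $u'$. The resulting apartment contains $z$, $e$ and $e'$.
\end{proof}

The next lemma is the greedy argument familiar from the perceptron convergence theorem \cite{novikoff} and from approximate versions of Carath\'eodory's theorem. Since it involves only two vectors at a time, it is valid in $X$.

\begin{lem}
\label{lem:greedy}
Let $S \sse \Delta$ be non-empty and let $\kappa>0$. Suppose that for every $y \in \Delta$ there is some $x \in S$ with $\ip{x}{y} \le \kappa$. Then for every $t \ge 1$ there are $x_1,\ldots,x_t \in S$ such that
\[
y_t := (\cdots((x_1+x_2)+x_3)+\cdots)+x_t
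\]
satisfies $|y_t| \le \kappa t + \sqrt{t}$.
\end{lem}

\begin{proof}
The case $t=1$ is clear. Given $y_t$, choose $x_{t+1} \in S$ with $\ip{x_{t+1}}{y_t} \le \kappa|y_t|$. By induction,
\begin{align*}
|y_{t+1}|^2 &\le (\kappa t + \sqrt t)^2 + 2\kappa(\kappa t + \sqrt t) + 1 \\
&= \kappa^2(t^2+2t) + 2\kappa(t+1)\sqrt{t} + t+1 \le \bigl(\kappa(t+1) + \sqrt{t+1}\bigr)^2. \qedhere
\end{align*}
\end{proof}

In the following result, $\Sigma$ is allowed to contain opposite points.

\begin{prop}
\label{prop:dichotomy}
Let $\Delta$ be a thick spherical building of rank $n$, and let $\Sigma$ be a closed convex subset. Suppose that $\delta := \sin r \ge 6\,n^{-1/4}$ and that $\Sigma_r$ is non-empty. Then at least one of the following holds.
\begin{enumerate}
\item There is some $y \in \Delta$ with $\ip{x}{y} > \delta/8$ for all $x \in \Sigma_r$. \label{dich-i}
\item $\Sigma$ contains two opposite points. If $\Delta$ has type $A_n$, then one of them may be taken to be a $1$-dimensional subspace. \label{dich-ii}
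\end{enumerate}
\end{prop}

\begin{proof}
Suppose that \ref{dich-i} fails. Set $t := \lceil 4/\delta^2 \rceil$. Since $\delta \le 1$, we have $4/\delta^2 \le t < 5/\delta^2$. Lemma~\ref{lem:greedy} gives $x_1,\ldots,x_t \in \Sigma_r$ whose iterated sum $y_t$ satisfies
\begin{equation}
\label{eq:short}
\frac{|y_t|}{t} \le \frac{\delta}{8} + \frac{1}{\sqrt t} \le \frac{5\delta}{8}.
\end{equation}

Set $\eta := 2\delta/11$. As $n \ge 1296/\delta^4$, we have
\[
n\eta^2 \ge \frac{4 \cdot 1296}{121\,\delta^2} > \frac{40}{\delta^2} > 8t.
\]
So Lemma~\ref{lem:parallel} gives $e$ and $e'$, with parallel set $P$, and points $z_i \in P$ with $d(x_i,z_i) \le \eta$. We show that $C$ contains both $e$ and $e'$, which proves \ref{dich-ii}.

Suppose not. Applying Lemma~\ref{lem:separation} to $e$ or to $e'$, we find a unit vector $\ell \in P$ with $\ip{z}{\ell} \ge 0$ for all $z \in C \cap P$. A non-zero point of $X$ within distance $\sin r$ of $x_i$ makes an angle of at most $r$ with $x_i$. So $C$ contains the ball of radius $\delta$ about $x_i$, and hence the ball of radius $\delta-\eta$ about $z_i$. In an apartment of $P$ containing $z_i$ and $\ell$, the point $z_i - (\delta-\eta)\ell$ therefore belongs to $C \cap P$. It follows that $\ip{z_i}{\ell} \ge \delta-\eta$. By Lemma~\ref{lem:basic}\ref{basic-ii},
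\[
\ip{x_i}{\ell} \ge \delta - 2\eta = \frac{7\delta}{11} \qquad (1 \le i \le t).
\]
Repeated use of Lemma~\ref{lem:basic}\ref{basic-i} now gives
\[
|y_t| \ge \ip{y_t}{\ell} \ge \sum_{i=1}^t \ip{x_i}{\ell} \ge \frac{7\delta}{11}\,t .
\]
Since $7/11 > 5/8$, this contradicts \eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\Sigma$ has no opposite points, Proposition~\ref{prop:dichotomy}\ref{dich-i} holds. This is the first assertion. Every automorphism of $\Delta$ which stabilizes $\Sigma$ also stabilizes $\Sigma_r$, so Lemma~\ref{lem:centre} provides a centre.
\end{proof}

\section{The case \texorpdfstring{$G = \SL(V)$}{G = SL(V)}}
\label{sec:SL}

In this section $\Delta$ is the building of $\SL(V)$, and $\Gamma_0$ is the group of type-preserving automorphisms of $\Delta$ which stabilize $\Sigma$. It has index at most $2$ in the full stabilizer, and it acts on the lattice of subspaces of $V$. We assume that $\dim V \ge 3$; Theorem~\ref{thm:lines} is trivial otherwise. For subspaces $U$ and $U'$ we have
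\begin{equation}
\label{eq:product}
\ip{[U]}{[U']} = \dim (U \cap U') - \frac{\dim U \dim U'}{\dim V}.
\end{equation}
If $U \cap U' = 0$, then $[U \oplus U'] = [U]+[U']$. So a direct sum of vertices of $\Sigma$ is again a vertex of $\Sigma$, unless it equals $V$.

\begin{lem}
\label{lem:points}
Suppose that $\Gamma_0$ fixes no point of $\Sigma$.
\begin{enumerate}
\item No proper non-zero $\Gamma_0$-stable subspace of $V$ contains, or is contained in, a vertex of $\Sigma$. \label{points-i}
\item If $\Sigma$ contains a subspace of dimension or codimension $1$, then $\Sigma$ contains an apartment. \label{points-ii}
\end{enumerate}
\end{lem}

\begin{proof}
\ref{points-i} Let $K$ be such a subspace and $U$ such a vertex. The point $p$ of $C$ nearest to $[K]$ is fixed by $\Gamma_0$. By Lemma~\ref{lem:basic}\ref{basic-iii} and \eqref{eq:product}, we have $\ip{p}{[U]} \ge \ip{[K]}{[U]} > 0$. So $p \ne 0$, a contradiction.

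\ref{points-ii} If $\Sigma$ contains a $1$-dimensional subspace, then the sum of all such subspaces in $\Sigma$ is $V$, by \ref{points-i}. So there is a basis $(v_i)$ of $V$ with $[\spn{v_i}] \in C$ for all $i$. These vectors positively span the apartment of the basis. The case of codimension $1$ is dual.
\end{proof}

Let $\CH$ be a set of $2$-dimensional subspaces of $V$. A \emph{matching} in $\CH$ is a subset $M$ whose sum $\spn{M}$ is direct. Write $\nu(\CH)$ for the largest size of a matching, and call a matching of this size \emph{maximum}. The following is the main result of \cite{lovasz}.

\begin{thm}[Lov\'asz]
\label{thm:lovasz}
If $\CH$ is finite, then $\nu(\CH)$ is the minimum of
\[
\dim K + \sum_{i=1}^m \left\lfloor \tfrac12 \dim (A_i/K) \right\rfloor,
\]
taken over all subspaces $K$ and $A_1,\ldots,A_m \supseteq K$ of $V$ such that each $L \in \CH$ with $L \cap K = 0$ lies in some $A_i$.
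\end{thm}

The common part of the spans of all maximum matchings already plays a role in Lov\'asz's work. For us its significance is that it is $\Gamma_0$-stable.

\begin{prop}
\label{prop:lines}
Suppose that $\Sigma$ contains a $2$-dimensional subspace and that $\Gamma_0$ fixes no point of $\Sigma$. Then either $\Sigma$ contains an apartment, or $V$ is a direct sum of $2$-dimensional vertices of $\Sigma$.
\end{prop}

\begin{proof}
Let $\CL$ be the set of $2$-dimensional vertices of $\Sigma$, and assume that no matching in $\CL$ spans $V$. By Lemma~\ref{lem:points}\ref{points-ii}, it suffices to find a hyperplane in $\Sigma$.

The span of each maximum matching is a vertex of $\Sigma$. By Lemma~\ref{lem:points}\ref{points-i}, these spans have zero intersection, and $\CL$ spans $V$. As $V$ is finite-dimensional, there is a finite subset $\CH$ of $\CL$ which spans $V$, satisfies $\nu(\CH) = \nu(\CL)$, and whose maximum matchings have spans with zero intersection. From now on all matchings are taken in $\CH$. Let $K,A_1,\ldots,A_m$ attain the minimum in Theorem~\ref{thm:lovasz}.

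We first check that $K=0$. Let $M$ be a maximum matching. Partition it into subsets $M_0,\ldots,M_m$, where the members of $M_0$ meet $K$ non-trivially and the members of $M_i$ lie in $A_i$ for $i \ge 1$. Set $d_i := \dim(\spn{M_i} \cap K)$. Then $|M_0| \le d_0$. For $i \ge 1$ we have $2|M_i| \le \dim(A_i/K) + d_i$, and hence $|M_i| \le \lfloor \frac12 \dim(A_i/K) \rfloor + d_i$. The sum of the $\spn{M_i}$ is direct, so
\[
\nu(\CH) \le \dim (\spn{M} \cap K) + \sum_{i=1}^m \left\lfloor \tfrac12 \dim (A_i/K) \right\rfloor .
\]
Thus $K \sse \spn{M}$. This holds for every maximum matching, so $K=0$.

Now assign each member of $\CH$ to one $A_i$ which contains it, and discard the $A_i$ which are not used. This gives a partition of $\CH$ into non-empty sets $\CH_i$. Replace $A_i$ by the span of $\CH_i$, and set $a_i := \dim A_i$. These changes do not increase $\sum_i \lfloor a_i/2 \rfloor$, which remains an upper bound for $\nu(\CH)$. So the two are equal. Hence for every maximum matching $M$, the set $M_i := M \cap \CH_i$ has exactly $\lfloor a_i/2 \rfloor$ elements.

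Fix $i$. As $M$ varies, the subspaces $\spn{M_i}$ have zero intersection. So $a_i$ is odd, $a_i \ge 3$, and the $\spn{M_i}$ are hyperplanes of $A_i$. We may choose $a_i$ of them, say $H_1,\ldots,H_{a_i}$, whose defining linear forms are a basis of $A_i^*$. They are then the coordinate hyperplanes for the dual basis of $A_i$. In an apartment obtained by extending this basis to $V$, we have
\[
[H_1] + \cdots + [H_{a_i}] = (a_i-1)[A_i].
\]
Each $[H_j]$ lies in $C$, and so $[A_i] \in C$.

Finally, fix a maximum matching $M$, and choose $v_i \in A_i \setminus \spn{M_i}$ for each $i$. The images of the $v_i$ span the non-zero space $V/\spn{M}$, because $\CH$ spans $V$. Choose a set $I$ of indices, possibly empty, such that the images of the $v_i$ with $i \in I$ form a basis of a hyperplane of $V/\spn{M}$. Then the sum
\[
\bigoplus_{i \in I} A_i \;\oplus\; \bigoplus_{i \notin I} \spn{M_i}
\]
is direct, and is a hyperplane of $V$. Each summand is a vertex of $\Sigma$, so this hyperplane lies in $\Sigma$.
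\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Passing to the dual space if necessary, we may assume that $\Sigma$ contains a subspace of dimension $1$ or $2$. Suppose that $\Gamma_0$ fixes no point of $\Sigma$. By Lemma~\ref{lem:points}\ref{points-ii} and Proposition~\ref{prop:lines}, either $\Sigma$ contains an apartment, or $V$ is a direct sum of at least two $2$-dimensional vertices of $\Sigma$. In both cases $\Sigma$ has opposite points. Together with Lemma~\ref{lem:index2}, this proves \ref{lines-i}.

If $\dim V$ is odd, then only the first case can occur. Every point of a spherical building has an opposite in every apartment, so $\Sigma$ is completely reducible. This proves \ref{lines-ii}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typeA}]
Suppose that $\Gamma_0$ fixes no point of $\Sigma$. Then Proposition~\ref{prop:dichotomy}\ref{dich-i} fails, by Lemma~\ref{lem:centre}. So $\Sigma$ contains a $1$-dimensional subspace. By Lemma~\ref{lem:points}\ref{points-ii}, it contains an apartment, and hence is completely reducible.
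\end{proof}

\begin{rem}
Our argument does not extend to subspaces of dimension $3$. Finding a largest independent subfamily then includes the NP-hard problem of $3$-dimensional matching, and no analogue of Theorem~\ref{thm:lovasz} is to be expected.
\end{rem}

\section{Long root points}
\label{sec:roots}

A set $\mathcal{N}$ of endomorphisms of a finite-dimensional vector space $W$ is \emph{weakly closed} if for all $f,g \in \mathcal{N}$ there is a scalar $\gamma$ with $fg+\gamma gf \in \mathcal{N}$. We use the following result, see \cite[Ch.~II, \S 2]{jacobson}.

\begin{thm}[Jacobson]
\label{thm:jacobson}
A weakly closed set of nilpotent endomorphisms of $W$ generates a nilpotent associative algebra. In particular, its members are strictly triangular with respect to a common complete flag of $W$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:roots}\ref{roots-i}]
We may take $G$ to be simply connected. Let $R$ be the set of vectors in $C$ of the form $\alpha^\vee$, where $\alpha$ is a long root of some maximal split torus. It is preserved by a subgroup of index at most $2$ in the stabilizer of $\Sigma$; the index is needed only in types $B_2$, $G_2$ and $F_4$. By Lemmas~\ref{lem:centre} and \ref{lem:index2}, it suffices to find a vector $y$ such that $\ip{y}{a}$ is bounded below by a positive constant for $a \in R$. For this we may work over the algebraic closure of $k$.

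For $a = \alpha^\vee \in R$, the root subgroup $U_\alpha$ is normal in $P_a$. So it depends only on $a$, and we denote it by $U_a$. Given $a,b \in R$, choose a maximal torus in $P_a \cap P_b$. Then $a = \alpha^\vee$ and $b = \beta^\vee$ for long roots $\alpha$ and $\beta$ of this torus, and $\beta \ne -\alpha$ by the hypothesis on $\Sigma$. There are two possibilities.

If the angle between $\alpha$ and $\beta$ is at most $\pi/2$, then no $i\alpha+j\beta$ with $i,j \ge 1$ is a root. So $U_a$ and $U_b$ commute, as do their Lie algebras.

Otherwise the angle is $2\pi/3$. Then the only root of that form is the long root $\alpha+\beta$, and $\alpha-\beta$ is not a root. So $a+b \in R$, and the Chevalley commutator relations give
\begin{equation}
\label{eq:comm}
(U_a,U_b) = U_{a+b}, \qquad [\Lie U_a, \Lie U_b] = \Lie U_{a+b}.
\end{equation}

Embed $G$ as a closed subgroup of the general linear group of a vector space $W$. We have shown that $\bigcup_{a \in R} \Lie U_a$ is a weakly closed set of nilpotent endomorphisms of $W$. Set $R_1 := R$ and
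\[
R_{j+1} := \{a+b \mid a \in R,\ b \in R_j, \text{ and the angle between $a$ and $b$ is } 2\pi/3\}.
\]
Then $R_{j+1} \sse R_j$ for all $j$. By \eqref{eq:comm}, for $c \in R_j$ the non-zero space $\Lie U_c$ is spanned by an iterated commutator of $j$ members of our weakly closed set. Theorem~\ref{thm:jacobson} therefore shows that $R_j$ is empty for $j \ge \dim W$.

Let $H_j$ be the subgroup generated by the $U_c$ with $c \in R_j$. We have $(U_a,U_c) \le H_{j+1} \le H_j$ for $a \in R$ and $c \in R_j$. It follows that each $H_j$ is normal in $H_1$ and that $(H_1,H_j) \le H_{j+1}$. Thus $H_1$ is nilpotent. It is also closed and connected, so it lies in a Borel subgroup $B$. Let $y$ be a vector in the interior of the chamber of $B$. For $a \in R$, choose a maximal torus in $B \cap P_a$. Since $U_a \le B$, the vector $a$ is a positive coroot for this torus. So $\ip{y}{a}$ is positive, and it takes only finitely many values as $a$ varies. This completes the proof.
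\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}\ref{roots-ii}]
The $1$-dimensional subspaces for $\SP(V)$ and the totally singular $2$-dimensional subspaces for $\SO(V)$ are long root points, so they are covered by \ref{roots-i}.

Suppose that $G = \SO(V)$ and that $\Sigma$ contains a singular $1$-dimensional subspace. As $\dim V \ge 9$, all automorphisms of $\Delta$ preserve this type. So if $\Sigma$ has only one such vertex, it is a centre. If there are two, then they are perpendicular, because they are not opposite. Their midpoint is the totally singular subspace which they span, and \ref{roots-i} applies.

It remains to treat $G = \SP(V)$, with form $\omega$, when the set $\CL$ of $2$-dimensional vertices of $\Sigma$ is non-empty. We regard $X$ as a subcone of the vector building of $\SL(V)$, so that $L \in \CL$ gives the vector $\lambda_L := [L]+[L^\perp]$. For a basis $u,v$ of $L$, define
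\[
N_L(w) := \omega(u,w)v - \omega(v,w)u \qquad (w \in V).
\]
Up to a scalar, $N_L$ depends only on $L$. It has square zero and induces an isomorphism $V/L^\perp \to L$.

We claim that the scalar multiples of the $N_L$, for $L \in \CL$, form a weakly closed set. Let $L,L' \in \CL$. They are not opposite, so the pairing between them has rank $0$ or $1$. In the first case $N_LN_{L'} = N_{L'}N_L = 0$. In the second case, choose bases $u,v$ of $L$ and $u',v'$ of $L'$ with $u \in L'^\perp$, $u' \in L^\perp$ and $\omega(v,v')=1$. A direct calculation gives
\[
(N_LN_{L'} + N_{L'}N_L)(w) = \omega(u,w)u' - \omega(u',w)u .
\]
This map is zero if $u$ and $u'$ are proportional. If they are not, then it is $N_{L''}$ for $L'' := \spn{u,u'}$. The vectors $u,u',v,v'$ then belong to a common symplectic basis, in whose apartment $\lambda_L + \lambda_{L'} = \lambda_{L''}$. So $L'' \in \CL$, and the claim follows.

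By Theorem~\ref{thm:jacobson}, there is a complete flag $0 = F_0 \subset F_1 \subset \cdots \subset F_m = V$ with $N_L(F_j) \sse F_{j-1}$ for all $j$ and all $L \in \CL$. Let $y := \sum_j [F_j]$, a vector in the building of $\SL(V)$. For a subspace $U$, set $h(U) := \sum_j \dim(U \cap F_j)$. Computing in an apartment which contains $y$ and $\lambda_L$, we find
\[
\ip{y}{\lambda_L} = h(L) + h(L^\perp) - h(V).
\]
As $N_L$ has kernel $L^\perp$ and maps $F_j$ into $L \cap F_{j-1}$, we have
\[
j - \dim(L^\perp \cap F_j) \le \dim(L \cap F_{j-1}) \qquad (1 \le j \le m).
\]
Summing over $j$ gives $h(V) - h(L^\perp) \le h(L) - 2$. Hence $\ip{y}{\lambda_L} \ge 2$ for all $L \in \CL$. Since $\CL$ is preserved by the stabilizer of $\Sigma$, Lemma~\ref{lem:centre} provides a centre.
\end{proof}

\end{document}
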